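\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}
\setlist[enumerate]{font=\upshape}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[equation]{Example}
\newcommand{\Orb}{\mathcal{O}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Db}{\mathsf{D}^b}
\newcommand{\Dqc}{\mathsf{D}_{\mathrm{qc}}}
\newcommand{\QCoh}{\mathsf{QCoh}}
\newcommand{\Coh}{\mathsf{Coh}}
\newcommand{\A}{\mathsf{A}}
\newcommand{\Aqc}{\mathsf{A}_{\mathrm{qc}}}
\newcommand{\Cc}{\mathsf{C}}
\newcommand{\Cqc}{\mathsf{C}_{\mathrm{qc}}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}
\newcommand{\SHom}{\mathcal{H}om}
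\newcommand{\SEnd}{\mathcal{E}nd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\spec}{Spec}

\title{The Bondal--Orlov criterion in positive characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
The Bondal--Orlov criterion tests the full faithfulness of a
Fourier--Mukai functor on skyscraper sheaves. It holds for smooth,
proper Deligne--Mumford stacks in characteristic $0$, and Frobenius
shows that it fails in characteristic $p$. We determine what it
detects instead. For algebraic spaces, and for tame orbifolds without
stabilizers in codimension $1$, the functors that pass the test are
exactly the composites of a twisted, purely inseparable pushforward
with a fully faithful functor. For general tame Deligne--Mumford
stacks this description is false. The image still generates an
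admissible subcategory, however, and the functor is fully faithful if
and only if it preserves the Euler form.
\end{abstract}
\maketitle

\section{Introduction}
Let $X$ and $Y$ be smooth, proper, connected, tame Deligne--Mumford
stacks over an algebraically closed field $k$, and put $n=\dim X$. Let
$F\colon\Db(X)\to\Db(Y)$ be a Fourier--Mukai functor between their
bounded derived categories of coherent sheaves. The simple coherent
sheaves on $X$ are the sheaves $\kappa(x,\xi)$, where $x$ is a closed
point and $\xi$ is an irreducible representation of its stabilizer. We
say that $F$ satisfies the \emph{Bondal--Orlov conditions} if, for all
$\kappa=\kappa(x,\xi)$ and $\kappa'=\kappa(x',\xi')$:
\begin{enumerate}[label=(BO\arabic*),ref=BO\arabic*]
\item\label{BO1} $\Hom(\kappa,\kappa')\to\Hom(F\kappa,F\kappa')$ is
  bijective; and
\item\label{BO2} $\Hom(F\kappa,F\kappa'[i])=0$ unless $x\simeq x'$ and
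  $0\le i\le n$.
\end{enumerate}
In characteristic $0$ these conditions are equivalent to full
faithfulness. This is due to Bondal--Orlov \cite{BO} and Bridgeland
\cite{Bri} for projective varieties, to Lim--Polishchuk \cite{LP} for
stacks with projective coarse space, and to Hall--Priver
\cite[Thm.~A]{HP} in general. In characteristic $p$, pushforward along
the relative Frobenius satisfies them and is not fully faithful when
$n>0$ \cite{HLS07,HLS09}. Our aim is to describe all such functors.

An \emph{inseparable quotient} of $X$ of degree $d$ is a pair
$(\pi,\cB)$. Here $\pi\colon X\to X'$ is a representable, finite, flat
universal homeomorphism of degree $d$ onto a smooth, proper, tame
Deligne--Mumford stack. The second datum $\cB$ is an Azumaya algebra
of rank $d^2$ on $X'$, together with an embedding of
$\Orb_{X'}$-algebras $\pi_*\Orb_X\subseteq\cB$ that makes $\cB$ a
locally free left $\pi_*\Orb_X$-module. It defines an exact functor to
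coherent right $\cB$-modules,
\[
  \pi_{\cB}\colon\Coh(X)\to\Coh(X',\cB)\colon
  N\mapsto\pi_*N\otimes_{\pi_*\Orb_X}\cB .
\]
For $\cB=\SEnd(\pi_*\Orb_X)$, Morita equivalence identifies
$\pi_{\cB}$ with $\pi_*$.

\begin{maintheorem}\label{T:A}
Let $k$ have characteristic $p>0$, and assume that the locus where $X$
has non-trivial stabilizers has codimension at least $2$. Then $F$
satisfies the Bondal--Orlov conditions if and only if
\[
  F\simeq\Psi\circ\pi_{\cB}
\]
for an inseparable quotient $(\pi,\cB)$ of $X$ and a fully faithful
exact functor $\Psi\colon\Db(X',\cB)\to\Db(Y)$. The degree of $\pi$ is
$\chi(F\Orb_X,F\kappa(x))$, for any closed point $x$ with trivial
stabilizer. Every inseparable quotient of $X$ occurs for some $Y$ and
$F$.
\end{maintheorem}

Theorem \ref{T:A} applies to all smooth proper varieties and algebraic
spaces. Its hypothesis on stabilizers cannot be dropped: in Appendix
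\ref{A:curves} we give counterexamples on stacky curves in every
positive characteristic. The following holds with no such hypothesis.

\begin{maintheorem}\label{T:B}
Let $k$ have characteristic $p>0$, and assume that $F$ satisfies the
Bondal--Orlov conditions. Let $\Cc\subseteq\Db(Y)$ be the thick
subcategory generated by the image of $F$.
\begin{enumerate}
\item\label{TI:adm} The subcategory $\Cc$ is admissible.
\item\label{TI:heart} It has a bounded $t$-structure for which $F$ is
  $t$-exact. The simple objects of the heart $\A$ are the
  $F\kappa(x,\xi)$, and $\Cc\simeq\Db(\A)$.
\item\label{TI:euler} The functor $F$ is fully faithful if and only if
  $\chi(FE,FE')=\chi(E,E')$ for all $E$, $E'\in\Db(X)$.
\end{enumerate}
\end{maintheorem}

When the generic stabilizer of $X$ is trivial, it is enough in
\eqref{TI:euler} that a single Euler characteristic be prime to $p$
(Corollary \ref{C:prime-to-p}). We also obtain the characteristic $p$
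form of Bridgeland's criterion for an equivalence (Corollary
\ref{C:equivalence}).

For projective schemes, Hern\'andez Ruip\'erez, L\'opez Mart\'in and
Sancho de Salas \cite{HLS09} repaired the criterion in characteristic
$p$ by strengthening its hypotheses. Theorem
\ref{T:B}\eqref{TI:euler} and Corollary \ref{C:prime-to-p} are stack
versions of that idea. The other statements keep the original
hypotheses and change the conclusion.

Our starting point is Bridgeland's observation \cite{Bri} that
\eqref{BO2} makes the kernel of the composite of $F$ with an adjoint a
flat sheaf. In characteristic $0$ one continues with a
Kodaira--Spencer argument. We study the modules over this kernel
instead. Frobenius supplies a large center, which turns them into
modules over finite algebras, and the Artin--Procesi theorem shows
that these algebras are Azumaya in the setting of Theorem \ref{T:A}.
The smoothness of $X'$ is analogous to the smoothness of the moduli
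spaces in \cite{BKR,BM}.

The classification is incomplete in one respect. When $X$ has
stabilizers in codimension $1$, we do not know whether $\A$ is always
the category of twisted sheaves on a stack. Wild stacks are not
treated.

\subsection{Assumptions and conventions}
From now on $k$ is algebraically closed of characteristic $p>0$, and
$X$ and $Y$ are as above. The unbounded derived category $\Dqc(X)$ is
compactly generated, with compact objects $\Db(X)$ \cite[Thm.~A]{HR}.
It agrees with the derived category of $\QCoh(X)$ \cite{HNR}. We
regard these categories as stable $\infty$-categories when convenient.

A closed point $x\colon\spec k\to X$ has a stabilizer $G_x$ of order
prime to $p$. As in \cite[\S7]{HP}, put
\[
  \Xi(x)=x_*\Orb_{\spec k}\simeq
  \bigoplus_\xi\kappa(x,\xi)^{\oplus\dim\xi}.
\]
We write $\kappa(x)$ when $G_x$ is trivial. The Koszul complex gives
\begin{equation}\label{E:dual}
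  \kappa(x,\xi)^\vee\simeq\kappa(x,\xi^\vee\otimes\det T_xX)[-n],
  \qquad \Xi(x)^\vee\simeq\Xi(x)[-n].
\end{equation}
For a power $q$ of $p$, the relative Frobenius is written
$Z\to Z^{(q)}$. In \S\S\ref{S:FM}--\ref{S:proofB} we assume that $F$
satisfies the Bondal--Orlov conditions.

\section{Fourier--Mukai transforms}\label{S:FM}
The functor $F$ extends to $\Dqc(X)$. It has left and right adjoints,
which are Fourier--Mukai functors with perfect kernels
\cite[\S5]{HP}. Let $H$ be the right adjoint, and let $a$ and $b$ be
the projections of $X\times X$. The monad $T=HF$ has the form
\[
  T(N)=\Phi_M(N)=\RR b_*(M\otimes^{\LL}a^*N),
  \qquad M\in\Db(X\times X).
\]
By \cite[Thm.~1.2]{BZFN}, its unit and multiplication are induced by
morphisms of kernels $\Delta_*\Orb_X\to M$ and $M\circ M\to M$.

\begin{proposition}\label{P:flat}
The complex $M$ is a Cohen--Macaulay sheaf of dimension $n$. It is
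supported on the image of the diagonal and is flat over $X$ via both
$a$ and $b$. The functor $T$ is $t$-exact.
\end{proposition}
\begin{proof}
Let $x$ and $x'$ be closed points. Adjunction, \eqref{E:dual} and the
projection formula give
\[
  \Hom(F\Xi(x'),F\Xi(x)[i])\simeq\Hom(\Xi(x'),T\Xi(x)[i])
  \simeq\mathcal{H}^{i-n}(\LL(x,x')^*M).
\]
By \eqref{BO2}, $M$ is therefore represented \'etale-locally by a
complex of vector bundles in degrees $[-n,0]$. This complex is exact
off the image of the diagonal, which is closed of codimension $n$. The
acyclicity lemma \cite{PS} shows that $M$ is a sheaf of projective
dimension at most $n$. It is non-zero by \eqref{BO1}, so it is
Cohen--Macaulay of dimension $n$.

The support of $M$ is quasi-finite over each factor, and the factors
are regular of dimension $n$. Hence $M$ is flat over both. Finally,
the support is proper, quasi-finite and tame over $X$ via $b$, so
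$b_*$ is exact on it and has no higher direct images.
\end{proof}

\begin{lemma}\label{L:center}
Let $X_c$ be the coarse space of $X$. If $q$ is a large power of $p$
and $S=X_c^{(q)}$, then $M$ is a sheaf on the closed substack
$X\times_SX$ of $X\times X$.
\end{lemma}
\begin{proof}
Let $I$ be the ideal of $X\times_{X_c}X$. It is locally generated by
the elements $u\otimes1-1\otimes u$, where $u$ is a function on $X_c$.
Their $q$th powers generate the ideal of $X\times_SX$. By Proposition
\ref{P:flat}, $I^qM=0$ for large $q$.
\end{proof}

Fix such a $q$, and let $f\colon X\to S$ be the natural morphism. The
functor $f_*$ is exact and preserves coherence. By flatness,
$M\circ M$ is also a sheaf on $X\times_SX$. Thus the whole monad
structure consists of morphisms of sheaves on $X\times_SX$, and it can
be pulled back along any \'etale morphism $V\to S$.

\begin{proposition}\label{P:unit}
The unit $\Delta_*\Orb_X\to M$ is injective, and its cokernel $C$ is
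flat over $X$ via $a$. The following are equivalent:
\begin{enumerate}
\item\label{PI:ff} $F$ is fully faithful;
\item\label{PI:chi} $F$ preserves the Euler form;
\item\label{PI:pt} $\Xi(x)\to T\Xi(x)$ is an isomorphism for some
  closed point $x$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\kappa$ be a simple sheaf. Since $F\kappa\ne0$, the unit
$\kappa\to T\kappa$ is non-zero, and so it is injective. The
restriction of $\Delta_*\Orb_X\to M$ to the fiber of $a$ over $x$ is
the unit $\Xi(x)\to T\Xi(x)$, which is thus injective. Both sheaves
are flat via $a$, so the first assertion follows from the local
criterion for flatness.

The image under $a$ of the support of $C$ is open by flatness and
closed by properness. Hence either $C=0$, or $\Phi_C\Xi(x)\ne0$ for
every $x$. This gives \eqref{PI:ff}$\Leftrightarrow$\eqref{PI:pt}, and
\eqref{PI:ff}$\Rightarrow$\eqref{PI:chi} is clear.

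Assume \eqref{PI:chi}. Choose a dense open $X_0\subseteq X$ with a
finite \'etale cover $u\colon U\to X_0$ by a scheme. Extend
$u_*\Orb_U$ to a coherent sheaf $E$ on $X$, and let $x$ be a closed
point of $X_0$. Then $E$ is locally free near $x$, and its fiber is a
positive multiple of the regular representation of $G_x$. It follows
that $\chi(E,N)>0$ for every non-zero coherent sheaf $N$ supported at
$x$. But
\[
  \chi(E,\Phi_C\Xi(x))=\chi(FE,F\Xi(x))-\chi(E,\Xi(x))=0,
\]
which gives \eqref{PI:pt}.
\end{proof}

\section{Finiteness results}\label{S:finite}
Let $\Aqc$ be the abelian category of modules over the exact monad $T$
on $\QCoh(X)$. Let $\A\subseteq\Aqc$ consist of the modules whose
underlying sheaf is coherent. The forgetful functor is exact and has
an exact left adjoint $\Ind$, which sends $N$ to the free module $TN$.
Every object of $\Aqc$ is the union of its subobjects in $\A$, namely
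the images of the modules induced from its coherent subsheaves. The
sheaf $\Orb_S$ acts on every object by Lemma \ref{L:center}.

\begin{lemma}\label{L:simples}
The objects $\Ind\kappa(x,\xi)$ are simple and pairwise
non-isomorphic, with endomorphism ring $k$. Every simple object of
$\A$ is one of them.
\end{lemma}
\begin{proof}
For simple sheaves $\kappa$ and $\kappa'$, condition \eqref{BO1} gives
\[
  \Hom(\Ind\kappa',\Ind\kappa)=\Hom(\kappa',T\kappa)
  =\Hom(F\kappa',F\kappa)=\Hom(\kappa',\kappa).
\]
So every non-zero map $\Ind\kappa'\to\Ind\kappa$ is an isomorphism.

Let $N\in\A$ be simple. By Nakayama's Lemma, $N\ne\mathfrak m_sN$ for
some closed point $s$ of $S$, and so $\mathfrak m_sN=0$. The
underlying sheaf of $N$ then has finite length and contains a simple
sheaf $\kappa'$. Hence $N$ is a quotient of $\Ind\kappa'$.

The object $\Ind\kappa$ has finite length. Applying the last paragraph
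to a simple subobject $N$ of it gives a non-zero composite
$\Ind\kappa'\twoheadrightarrow N\hookrightarrow\Ind\kappa$. This is an
isomorphism, so $\Ind\kappa$ is simple. The final assertion follows,
because every simple object is a quotient of some $\Ind\kappa'$.
\end{proof}

For an \'etale morphism $V\to S$, put $X_V=X\times_SV$. Let $\Aqc(V)$
be the category of modules over the induced monad on $\QCoh(X_V)$. The
morphism $X_c\to S$ is a finite universal homeomorphism. By
\cite[Lem.~2.2.3]{AV}, we can therefore choose an affine \'etale cover
$j\colon V\to S$ such that $X_V$ is a finite disjoint union of stacks
$[\spec R/\Gamma]$, with $\Gamma$ finite of order prime to $p$.

The category $\QCoh(X_V)$ then has a coherent projective generator
$P$, and $\Ind P$ is a compact projective generator of $\Aqc(V)$. Thus
$\Aqc(V)$ is the category of right modules over
\[
  B_V=\End(\Ind P)=\Hom_{\Orb_{X_V}}(P,TP),
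\]
which is a finite $\Orb(V)$-algebra. This description is compatible
with affine \'etale base change on $V$.

\begin{proposition}\label{P:gldim}
The algebra $B_V$ has global dimension at most $n$. The category
$\Aqc$ has enough injectives, and there is an integer $m$ such that
$\Ext^i_{\Aqc}(N,N')=0$ for all $i\ge m$, $N\in\A$ and $N'\in\Aqc$.
\end{proposition}
\begin{proof}
A simple $B_V$-module is killed by the ideal of a closed point $v$ of
$V$. The modules killed by this ideal are the same as the objects of
$\Aqc$ killed by the ideal of $j(v)$. By Lemma \ref{L:simples}, each
simple $B_V$-module is thus $\Ind\kappa$ for a simple sheaf $\kappa$
on $X_V$. Now $\kappa$ has projective dimension at most $n$ in
$\QCoh(X_V)$, and $\Ind$ is exact and preserves projectives. The
global dimension of a finite algebra over a commutative noetherian
ring is the supremum of the projective dimensions of its simple
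modules \cite[Ch.~III, \S6]{Bass}. This proves the first assertion.

The restriction $j^*\colon\Aqc\to\Aqc(V)$ is exact and faithful, with
right adjoint $j_*$. Hence $N'$ has an injective resolution
$I^\bullet$ whose terms are of the form $j_*J$, with $J$ an injective
$B_V$-module. For $L\in\Aqc$, let $\SHom(N,L)$ be the quasicoherent
sheaf on $S$ of module homomorphisms. It is the equalizer of the two
maps
\[
  f_*\SHom_{\Orb_X}(N,L)\rightrightarrows f_*\SHom_{\Orb_X}(TN,L).
\]
The sheaf $\SHom(N,j_*J)$ is pushed forward from the affine scheme $V$
along the affine morphism $j$, so it has no higher cohomology.
Therefore
\begin{equation}\label{E:local-global}
  \RR\!\Hom_{\Aqc}(N,N')\simeq\RR\Gamma(S,\SHom(N,I^\bullet)).
\end{equation}

Let $W=V\times_SV$, which is affine. Then
$j^*j_*J\simeq\mathrm{pr}_{1*}\mathrm{pr}_2^*J$. Adjunction and flat
base change give, for $i>0$,
\[
  \Ext^i_{B_V}(N_V,j^*j_*J)\simeq
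  \Ext^i_{\Aqc(W)}(N_W,\mathrm{pr}_2^*J)\simeq
  \Ext^i_{B_V}(N_V,J)\otimes_{\Orb(V)}\Orb(W)=0.
\]
So the restriction of $\SHom(N,I^\bullet)$ to $V$ computes
$\Ext^*_{B_V}(N_V,N'_V)$, and it has no cohomology above degree $n$.
Since $S$ has finite cohomological dimension, the result follows from
\eqref{E:local-global}.
\end{proof}

\section{Proof of Theorem \ref{T:B}}\label{S:proofB}
Part \eqref{TI:euler} is contained in Proposition \ref{P:unit}.

Let $\Cqc\subseteq\Dqc(Y)$ be the localizing subcategory generated by
the image of $F$. The restriction of $H$ to $\Cqc$ is conservative,
since an object killed by $H$ is right orthogonal to $\Cqc$. By
\cite[Prop.~1.4.4.11]{HA}, there is a $t$-structure on $\Cqc$ such
that $\Cqc^{\le0}$ is generated under colimits and extensions by
$F(\Dqc^{\le0}(X))$.

The functor $H$ is left $t$-exact by adjunction. It is right $t$-exact
because it preserves colimits and $HF$ is $t$-exact. As $H$ is
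conservative, $F$ is $t$-exact as well. On the hearts, $H$ is thus
exact and conservative with left adjoint $F$. Beck's monadicity
theorem identifies the heart of $\Cqc$ with $\Aqc$, the functor $F$
with $\Ind$, and $H$ with the forgetful functor.

\begin{lemma}\label{L:ext}
For $N$, $N'\in\Aqc$ and $i\in\mathbf Z$, the canonical map
\[
  \Ext^i_{\Aqc}(N,N')\to\Hom_{\Dqc(Y)}(N,N'[i])
\]
is bijective.
\end{lemma}
\begin{proof}
This is clear for $i\le0$. Suppose first that $N=\Ind N_0$. Then the
target is $\Ext^i_{\Orb_X}(N_0,HN')$. The forgetful functor preserves
injectives because $\Ind$ is exact. Hence both sides are universal
$\delta$-functors in $N'$, and the map is bijective.

In general, choose an exact sequence $0\to N_1\to\Ind N_0\to N\to0$
and compare the two long exact sequences. Suppose that the map is
bijective in degrees less than $i$ for all $N$. The four lemma shows
that it is injective in degree $i$ for all $N$. Using this injectivity
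for $N_1$, the other four lemma gives surjectivity.
\end{proof}

An exact functor from a small abelian category to a stable
$\infty$-category extends uniquely to the bounded derived category
\cite[\S7.4]{BCKW}. The inclusion of $\A$ therefore extends to a
functor
\[
  \Psi\colon\Db(\A)\to\Cqc,
\]
and uniqueness gives $F\simeq\Psi\circ\Ind$ on $\Db(X)$. Every object
of $\Aqc$ is a union of objects of $\A$, so the $\Ext$ groups of $\A$
agree with those of $\Aqc$. By Lemma \ref{L:ext}, $\Psi$ is fully
faithful. Since $H$ is $t$-exact and conservative, the essential image
of $\Psi$ is
\begin{equation}\label{E:image}
  \{E\in\Cqc : HE\in\Db(X)\}.
\end{equation}

The subcategory \eqref{E:image} is thick, so it contains $\Cc$. For
the reverse inclusion, let $N\in\A$ and take $m\ge1$ as in Proposition
\ref{P:gldim}. Choose an exact sequence in $\A$,
\[
  0\to N'\to\Ind N_{m-1}\to\cdots\to\Ind N_0\to N\to0,
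\]
with each $N_i$ coherent. Its class in $\Ext^m(N,N')$ vanishes. Thus
$N$ is a direct summand of the complex $\Ind N_{m-1}\to\cdots\to\Ind
N_0$ in $\Db(\A)$, and $\Psi(N)\in\Cc$. Hence $\Psi$ is an equivalence
onto $\Cc$, which proves \eqref{TI:heart}.

The inclusion $\Cqc\subseteq\Dqc(Y)$ has a right adjoint $\varrho$,
and $H\varrho\simeq H$. If $E\in\Db(Y)$, then $HE\in\Db(X)$, so
$\varrho E\in\Cc$ by \eqref{E:image}. Thus $\Cc$ is right admissible.

Finally, consider the functor $E\mapsto F(E^\vee)^\vee$. It is a
Fourier--Mukai functor by coherent duality \cite[\S3]{HP}, and it
satisfies the Bondal--Orlov conditions by \eqref{E:dual}. Its image
generates $\Cc^\vee$, which is therefore right admissible. So $\Cc$ is
left admissible, and \eqref{TI:adm} follows.\qed

\section{Azumaya algebras}\label{S:azumaya}
We use the Artin--Procesi theorem \cite{Artin,Procesi} in the
following form. Suppose that a ring satisfies the polynomial
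identities of $d\times d$ matrices, and that none of its simple
quotients satisfies those of $(d-1)\times(d-1)$ matrices. Then it is
an Azumaya algebra of rank $d^2$ over its center.

\begin{proposition}\label{P:azumaya}
Let $R$ be a smooth $k$-domain, and let $R^q\subseteq R$ be its
subring of $q$th powers. Let $R\to B$ be a homomorphism of
$R^q$-algebras that makes $B$ a projective left $R$-module of finite
rank $d>0$. Assume that $B/\mathfrak mB$ is a simple right $B$-module
for every maximal ideal $\mathfrak m$ of $R$. Let $Z$ be the center of
$B$. Then:
\begin{enumerate}
\item $B$ is an Azumaya $Z$-algebra of rank $d^2$;
\item $R^q\subseteq Z\subseteq R$, and $R$ is locally free of rank $d$
  over $Z$;
\item $Z$ is smooth over $k$, and $d$ is a power of $p$.
\end{enumerate}
\end{proposition}
\begin{proof}
Right multiplication embeds $B^{\mathrm{op}}$ in $\End_R(B)$, so $B$
satisfies the identities of $d\times d$ matrices. A simple right
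$B$-module is finite-dimensional over $k$. It contains an eigenvector
for $R$, so it is a quotient of some $B/\mathfrak mB$, and hence it
has dimension $d$. Every simple quotient ring of $B$ is therefore
$\mathrm{M}_d(k)$. The Artin--Procesi theorem gives (1).

Let $z\in Z$. Multiplication by $z$ is an endomorphism of the
projective $R$-module $B$. By Schur's Lemma it is a scalar on every
closed fiber $B/\mathfrak mB$. As $R$ is reduced and of finite type,
it is left multiplication by an element of $R$. Evaluating at $1$
shows that $z\in R$.

The element $1$ generates $B/\mathfrak mB$, so it is non-zero in every
closed fiber. Thus $R$ is a direct summand of $B$ as a left
$R$-module, and in particular as a $Z$-module. By (1), $R$ is
projective over $Z$, and its rank is $d^2/d=d$. This proves (2).

The ring $Z$ is finite over $R^q$, and it is regular by faithfully
flat descent from $R$. The extension of fraction fields of
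$Z\subseteq R$ is purely inseparable of degree $d$. This gives (3).
\end{proof}

\section{Proof of Theorem \ref{T:A}}\label{S:proofA}
We begin with sufficiency. Let $(\pi,\cB)$ be an inseparable quotient
of degree $d$, and let $x$ be a closed point of $X$. The morphism
$\pi$ identifies the stabilizers of $x$ and $\pi(x)$. The fiber $W_x$
at $x$ of the left $\pi_*\Orb_X$-module $\cB$ has dimension $d$. It is
therefore the simple right module over the fiber $\mathrm M_d(k)$ of
$\cB$ at $\pi(x)$, and $\pi_{\cB}\kappa(x,\xi)=\xi\otimes W_x$. The
algebra $\cB$ is \'etale-locally a matrix algebra and $G_x$ has order
prime to $p$, so
\begin{equation}\label{E:ext-quotient}
  \Ext^i_{\cB}(\pi_{\cB}\kappa(x,\xi),\pi_{\cB}\kappa(x,\xi'))\simeq
  \Hom_{G_x}\bigl(\xi,\xi'\otimes\textstyle\bigwedge^iT_{\pi(x)}X'\bigr).
\end{equation}
Distinct points of $X$ have distinct images in $X'$. Hence
$\Psi\circ\pi_{\cB}$ satisfies the Bondal--Orlov conditions for every
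fully faithful $\Psi$.

To see that $(\pi,\cB)$ occurs, let $g\colon Y\to X'$ be a
Brauer--Severi fibration with $g^*\cB\simeq\SEnd(\mathcal E)$ for a
vector bundle $\mathcal E$. The functor
\[
  \Psi(N)=g^*N\otimes_{g^*\cB}\mathcal E
\]
is fully faithful, by Morita equivalence and the equality
$\RR g_*\Orb_Y=\Orb_{X'}$. The composite $\Psi\circ\pi_{\cB}$ is a
Fourier--Mukai functor. Its kernel is the pushforward of $\mathcal E$,
viewed as a sheaf on $X\times_{X'}Y$.

For necessity, assume that $F$ satisfies the Bondal--Orlov conditions.
By \S\ref{S:proofB}, it suffices to identify
$\Ind\colon\Coh(X)\to\A$ with some $\pi_{\cB}$.

Let $X^\circ\subseteq X$ be the open locus with trivial stabilizers.
It is the preimage of an open subspace $S^\circ\subseteq S$, and
$S^\circ=(X^\circ)^{(q)}$. Let $\cB^\circ$ be the pushforward of $M$
along the finite morphism $X^\circ\times_{S^\circ}X^\circ\to S^\circ$.
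The monad structure makes $\cB^\circ$ an $\Orb_{S^\circ}$-algebra that
receives a homomorphism from $f_*\Orb_{X^\circ}$.

Let $\iota\colon S^\circ\to X^{(q)}$ be the open immersion, and put
$\cB=\iota_*\cB^\circ$. The Frobenius $X\to X^{(q)}$ is representable
and finite, so we may regard $\Orb_X$ as an algebra on $X^{(q)}$. It
maps to $\cB$. As an $\Orb_X$-bimodule, $\cB$ is a quasicoherent sheaf
on $X\times_{X^{(q)}}X$. Consider the finite morphism
\[
  \rho\colon X\times_{X^{(q)}}X\to X\times X .
\]
The sheaf $\rho_*\cB$ is the pushforward of the restriction of $M$ to
$X^\circ\times X^\circ$. The complement of this open has codimension
at least $2$ in the support of $M$, and $M$ is Cohen--Macaulay. Hence
$\rho_*\cB=M$.

It follows that $\cB$ is coherent and is locally free over $\Orb_X$ on
both sides, and that $T\simeq-\otimes_{\Orb_X}\cB$. This is an
isomorphism of monads, because a morphism of sheaves into $M$ is
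determined by its restriction to $X^\circ\times X^\circ$. Thus $\A$ is
the category of coherent right $\cB$-modules.

Let $x$ be a closed point, and let $W_x$ be the fiber at $x$ of the
left $\Orb_X$-module $\cB$. It is a $G_x$-equivariant right module
over the fiber $B_x$ of $\cB$ on $X^{(q)}$, and
$\Ind\kappa(x,\xi)=\xi\otimes W_x$. We claim that $W_x$ is simple
after forgetting the action of $G_x$. By Lemma \ref{L:simples}, it is
simple as an equivariant module. Its socle over $B_x$ is $G_x$-stable,
so $W_x$ is semisimple over $B_x$. The same lemma shows that
\[
  \Hom_{G_x}(\xi,\End_{B_x}W_x)=\Hom_{\A}(\xi\otimes W_x,W_x)
\]
is $k$ for trivial $\xi$ and is $0$ for every other irreducible $\xi$.
Hence $\End_{B_x}W_x=k$, which proves the claim.

Proposition \ref{P:azumaya} now applies on every connected affine
\'etale chart of $X$. Let $X'$ be the relative spectrum over $X^{(q)}$
of the center of $\cB$. Then Frobenius factors as
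\[
  X\xrightarrow{\pi}X'\to X^{(q)},
\]
the pair $(\pi,\cB)$ is an inseparable quotient, and $\Ind=\pi_{\cB}$.
For $x\in X^\circ$, its degree is
\begin{equation}\label{E:degree}
  \dim_kW_x=\chi(\Orb_X,T\kappa(x))=\chi(F\Orb_X,F\kappa(x)).
\end{equation}
This completes the proof.\qed

\begin{corollary}\label{C:prime-to-p}
Suppose only that $X$ has a closed point $x$ with trivial stabilizer.
Then $F$ is fully faithful if and only if it satisfies the
Bondal--Orlov conditions and $\chi(F\Orb_X,F\kappa(x))$ is prime to
$p$.
\end{corollary}
\begin{proof}
Necessity is clear. Conversely, the construction of $\cB^\circ$ did
not use the codimension hypothesis. By Lemma \ref{L:simples},
Proposition \ref{P:azumaya} applies to it, so the integer
\eqref{E:degree} is a power of $p$. If it is prime to $p$, then
$T\kappa(x)$ has length $1$. Now apply Proposition \ref{P:unit}.
\end{proof}

\begin{corollary}\label{C:equivalence}
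Let $X$ and $Y$ be algebraic spaces. Assume that $F$ satisfies the
Bondal--Orlov conditions and that
$F\kappa(x)\otimes\omega_Y\simeq F\kappa(x)$ for all closed points
$x$. Then $\Psi\colon\Db(X',\cB)\to\Db(Y)$ is an equivalence.
\end{corollary}
\begin{proof}
We follow the argument of \cite{Bri}. An object $E$ lies in
$\Cc^\perp$ if and only if $HE=0$. This holds if and only if
$\Hom(F\kappa(x),E[i])=0$ for all $x$ and $i$. The left adjoint shows
in the same way that $E\in{}^\perp\Cc$ if and only if
$\Hom(E,F\kappa(x)[i])=0$ for all $x$ and $i$. By Serre duality these
conditions agree.

Theorem \ref{T:B} therefore gives an orthogonal decomposition
$\Db(Y)=\Cc\oplus\Cc^\perp$. The indecomposable object $\Orb_Y$ lies
in one summand. It maps non-trivially to every skyscraper sheaf, so
all of these lie in the same summand, and the other summand is zero.
As $\Cc\ne0$, we have $\Cc=\Db(Y)$.
\end{proof}

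\appendix
\section{Stacky curves}\label{A:curves}
Theorem \ref{T:A} fails when there are stabilizers in codimension $1$.

\begin{example}
Choose $r\ge4$ prime to $p$, and a power $q\ge r$ of $p$. Let
$X=Y$ be the $r$th root stack of $\mathbf P^1$ at $0$. Let
$\mathcal V$ be a direct sum of $r$ line bundles on $\mathbf P^1$,
with a chosen ordering of the summands. Consider the subalgebra of
$\SEnd(\mathcal V)$ that preserves the resulting full flag in the
fiber at $0$. It is the pushforward of the endomorphism algebra of a
sum of $r$ line bundles on $X$ with distinct characters at $0$. Its
coherent modules therefore form a category equivalent to $\Coh(X)$.
The simple modules at $0$ are the characters
$S_i\colon(a_{lm})\mapsto a_{ii}(0)$. Their $\Ext^1$-quiver is the
oriented $r$-cycle determined by the ordering.

Let $\Lambda'$ be this algebra for $\Orb^{\oplus r}$ with its standard
ordering, so that $a_{lm}(0)=0$ for $l>m$. Let $\Lambda$ be the
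algebra for $\mathcal V=\bigoplus_{i=1}^r\Orb(-i[0])$ with the
ordering
\[
  1,\ 2,\ \dots,\ r-2,\ r,\ r-1 .
\]
Let $\varphi\colon\mathbf P^1\to\mathbf P^1$ be given by
$t\mapsto t^q$. Pull back a local section $(a_{lm})$ of $\Lambda'$
along $\varphi$, and view it as a rational endomorphism of
$\mathcal V$. Its $(l,m)$ entry vanishes at $0$ to order at least
$m-l$ if $l\le m$, and to order at least $q+m-l>0$ if $l>m$. So it is
regular, and it is diagonal in the fiber at $0$. We obtain a
homomorphism $\Lambda'\to\varphi_*\Lambda$.

Restriction of scalars is a Fourier--Mukai functor
$F\colon\Db(X)\to\Db(Y)$. It is bijective on isomorphism classes of
simple sheaves, it sends $S_i$ to $S_i$, and it moves supports by the
bijection $\varphi$. Hence it satisfies the Bondal--Orlov conditions.

Suppose that $F\simeq\Psi\circ\pi_{\cB}$ as in Theorem \ref{T:A}. The
$\Ext^1$-quiver of the $S_i$ on $X$ is given by multiplication by a
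character of $\mu_r$. By \eqref{E:ext-quotient}, the same is true of
the $\Ext^1$-quiver of the $F(S_i)$. The two cycles
\[
  c=(1\ 2\ \cdots\ r-2\ \ r\ \ r-1)
  \qquad\text{and}\qquad
  s=(1\ 2\ \cdots\ r)
\]
would then commute. The centralizer of $s$ consists of its powers, and
$c(1)=2$. This forces $c=s$, a contradiction.
\end{example}

\begin{thebibliography}{BZFN10}

\bibitem[Art69]{Artin}
M.~Artin, \emph{On Azumaya algebras and finite dimensional
representations of rings}, J. Algebra \textbf{11} (1969), 532--563.

\bibitem[AV02]{AV}
D.~Abramovich and A.~Vistoli, \emph{Compactifying the space of stable
maps}, J. Amer. Math. Soc. \textbf{15} (2002), 27--75.

\bibitem[Bas68]{Bass}
H.~Bass, \emph{Algebraic $K$-theory}, W.~A.~Benjamin, New York, 1968.

\bibitem[BCKW19]{BCKW}
U.~Bunke, D.-C.~Cisinski, D.~Kasprowski, and C.~Winges,
\emph{Controlled objects in left-exact $\infty$-categories and the
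Novikov conjecture}, arXiv:1911.02338.

\bibitem[BKR01]{BKR}
T.~Bridgeland, A.~King, and M.~Reid, \emph{The McKay correspondence as
an equivalence of derived categories}, J. Amer. Math. Soc. \textbf{14}
(2001), 535--554.

\bibitem[BM02]{BM}
T.~Bridgeland and A.~Maciocia, \emph{Fourier--Mukai transforms for K3
and elliptic fibrations}, J. Algebraic Geom. \textbf{11} (2002),
629--657.

\bibitem[BO95]{BO}
A.~Bondal and D.~Orlov, \emph{Semiorthogonal decomposition for
algebraic varieties}, arXiv:alg-geom/9506012.

\bibitem[Bri99]{Bri}
T.~Bridgeland, \emph{Equivalences of triangulated categories and
Fourier--Mukai transforms}, Bull. London Math. Soc. \textbf{31}
(1999), 25--34.

\bibitem[BZFN10]{BZFN}
D.~Ben-Zvi, J.~Francis, and D.~Nadler, \emph{Integral transforms and
Drinfeld centers in derived algebraic geometry}, J. Amer. Math. Soc.
\textbf{23} (2010), 909--966.

\bibitem[HA]{HA}
J.~Lurie, \emph{Higher Algebra}, 2017, available on the author's
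homepage.

\bibitem[HLS07]{HLS07}
D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'in, and F.~Sancho de
Salas, \emph{Fourier--Mukai transforms for Gorenstein schemes}, Adv.
Math. \textbf{211} (2007), 594--620.

\bibitem[HLS09]{HLS09}
D.~Hern\'andez Ruip\'erez, A.~C.~L\'opez Mart\'in, and F.~Sancho de
Salas, \emph{Relative integral functors for singular fibrations and
singular partners}, J. Eur. Math. Soc. \textbf{11} (2009), 597--625.

\bibitem[HNR19]{HNR}
J.~Hall, A.~Neeman, and D.~Rydh, \emph{One positive and two negative
results for derived categories of algebraic stacks}, J. Inst. Math.
Jussieu \textbf{18} (2019), 1087--1111.

\bibitem[HP24]{HP}
J.~Hall and K.~Priver, \emph{A generalized Bondal--Orlov full
faithfulness criterion for Deligne--Mumford stacks},
arXiv:2405.06229.

\bibitem[HR17]{HR}
J.~Hall and D.~Rydh, \emph{Perfect complexes on algebraic stacks},
Compositio Math. \textbf{153} (2017), 2318--2367.

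\bibitem[LP21]{LP}
B.~Lim and A.~Polishchuk, \emph{Bondal--Orlov fully faithfulness
criterion for Deligne--Mumford stacks}, Manuscripta Math. \textbf{165}
(2021), 469--481.

\bibitem[Pro72]{Procesi}
C.~Procesi, \emph{On a theorem of M.~Artin}, J. Algebra \textbf{22}
(1972), 309--315.

\bibitem[PS73]{PS}
C.~Peskine and L.~Szpiro, \emph{Dimension projective finie et
cohomologie locale}, Publ. Math. Inst. Hautes \'Etudes Sci.
\textbf{42} (1973), 47--119.

\end{thebibliography}
\end{document}
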